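\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\0}{{\bar 0}}
\newcommand{\1}{{\bar 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
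\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\lin}{lin}

\begin{document}

\title[Finite generation and rational Poincar\'e series]{Finite generation and rational Poincar\'e series for modules over basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be $\gl(m|n)$ or a simple basic classical Lie superalgebra, and let $\F$ be the category of finite dimensional $\fg$-supermodules which are semisimple over $\fg_\0$. The cohomology ring of $\F$ is too small to control minimal projective resolutions. We attach to each block a finitely generated commutative algebra over which $\bigoplus_S\Ext^\bullet(M,S)$, summed over all simple modules $S$, is finitely generated for every $M$ in the block. It follows that the Yoneda algebra of the simple modules is locally Noetherian and that every module has a rational Poincar\'e series. Thus the dimensions in a minimal projective resolution are eventually given by a quasi-polynomial. For $\gl(m|n)$ we deduce a Bernstein--Gelfand--Gelfand correspondence.
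\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fg=\fg_\0\oplus\fg_\1$ be one of the complex Lie superalgebras
\[
\gl(m|n),\ \ \mathfrak{sl}(m|n)\ (m\ne n),\ \ \mathfrak{psl}(n|n)\ (n\ge2),\ \ \mathfrak{osp}(m|2n),\ \ D(2,1;\alpha),\ \ G(3),\ \ F(4).
\]
Write $\F$ for the category of finite dimensional $\fg$-supermodules on which $\fg_\0$ acts semisimply. This category is self-injective \cite{BKN2}. The minimal projective resolution $P_\bullet\to M$ of a module is recorded by
\[
\E(M)=\bigoplus_{S\text{ simple}}\Ext^\bullet_\F(M,S),
\]
since the projective cover of $S$ occurs $\dim\Ext^d_\F(M,S)$ times in $P_d$.

For a finite group scheme, the corresponding space is finitely generated over the cohomology ring. This is the theorem of Evens and Venkov for finite groups, and of Friedlander and Suslin \cite{FS} in general. It implies that the Yoneda algebra of the simple modules is Noetherian, that $\sum_d\dim P_d\,t^d$ is rational, and that the rate of growth of $P_\bullet$ is the dimension of a variety.

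For $\F$ the argument breaks down. The cohomology ring is finitely generated \cite{BKN1}, but an atypical block contains infinitely many simple modules, of unbounded dimension in general. Already for $\gl(1|1)$, the space $\E(\C)$ is not finitely generated over the cohomology ring. Boe, Kujawa and Nakano \cite{BKN3} computed the complexity of the simple and Kac modules for $\gl(m|n)$ using Kazhdan--Lusztig polynomials and lattice point estimates. In \cite[\S2.7]{BKN3} they asked for a theory of varieties that measures the growth of projective resolutions.

\subsection{}
We prove the missing finite generation theorem. For a block $\B$ of $\F$ let
\[
E=\bigoplus_{S,S'\in\B}\Ext^\bullet_\F(S,S')
\]
be its Yoneda algebra, where $S,S'$ are simple. It is locally unital, with idempotents $1_S$, and it acts on $\E(M)$ by composition.

\begin{theorem}\label{T:main}
For each block $\B$ there is a finitely generated commutative graded algebra $R$ which acts on $\E(M)$, naturally in $M\in\B$, with the following properties.
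\begin{itemize}
\item[(a)] $\E(M)$ is a finitely generated graded $R$-module.
\item[(b)] On each summand $\Ext^\bullet_\F(M,S)$, an element of $R$ acts as an element of $E1_S$.
\item[(c)] $\E(M)$ is a Noetherian $E$-module. In particular, every $E1_S$ is a Noetherian left module and every $1_SE$ is a Noetherian right module.
\end{itemize}
\end{theorem}

Our second theorem gives the exact form of the Betti numbers.

\begin{theorem}\label{T:rational}
Let $M\in\F$, let $P_\bullet\to M$ be its minimal projective resolution, and let $b_d$ be the number of indecomposable summands of $P_d$. Then
\[
\sum_{d\ge0}\dim P_d\;t^d\qquad\text{and}\qquad\sum_{d\ge0}b_d\;t^d
\]
are rational functions whose poles are roots of unity. Hence $\dim P_d$ and $b_d$ are quasi-polynomials in $d$ for $d\gg0$. The orders of the poles at $t=1$ are the complexity and the $z$-complexity of $M$.
\end{theorem}

The series which also records the highest weights of the summands is rational too; see \eqref{E:multi}. Varieties answering the question of \cite{BKN3} are a by-product (Theorem~\ref{T:variety}). For $\gl(m|n)$ we show that the graded stable category of a block is dual to the derived category of a Noetherian noncommutative projective scheme. We also show that the linear part of every minimal resolution is eventually exact (Theorem~\ref{T:BGG}).

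These results rest on a description of the simple modules in a block. They fall into finitely many families. Each family is cohomologically induced from one simple module of a Levi subgroup, twisted by the characters in a cone (Theorem~\ref{T:families}). The argument needs an even invariant form, and it does not cover the types $P$ and $Q$.

\subsection{}
Earlier work on resolutions in $\F$ has concentrated on rates of growth for special modules. After \cite{BKN3}, El Turkey \cite{ET1,ET2} treated simple modules for $\mathfrak{osp}(2|2n)$, $\mathfrak{osp}(k|2)$ and the exceptional superalgebras, and Boe and Kujawa \cite{BK} treated Kac modules in type $P$. See \cite{DK,GrN} for surveys. For $\gl(m|n)$, the support theory of \cite{BKN4} detects projectivity and classifies thick tensor ideals. We know of no earlier finite generation or rationality theorem for $\E(M)$, with $M$ arbitrary, once the atypicality exceeds one.

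Our method owes much to the Borel--Weil--Bott theory of Penkov \cite{Pe}. In particular, Theorem~\ref{T:simple} is a relative of the Typical Lemma of Gruson and Serganova \cite{GS}, and of the results on generic weights in \cite{Co,GaN}. Here the parabolic subgroup is defined by an isotropic weight, and the cohomology generally lies in an intermediate degree. Isotropy is what makes a fixed finite dimensional part of the cochain complex suffice for a whole family.

Section~\ref{S:prelim} collects the known results that we use. In Section~\ref{S:induction} we study induction far from the walls, and in Section~\ref{S:families} we divide a block into families. Theorems~\ref{T:main} and~\ref{T:rational} are proved in Sections~\ref{S:fg} and~\ref{S:series}. Section~\ref{S:BGG} contains the applications to $\gl(m|n)$.

\section{Preliminaries}\label{S:prelim}

\subsection{Basic Classical Lie Superalgebras}
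All modules are supermodules. Our $\Hom$ and $\Ext$ spaces include both parities. Simple modules are listed, and multiplicities are counted, up to parity shift.

Fix a nondegenerate even invariant form on $\fg$; for $\gl(m|n)$ take the supertrace form. Let $\ft$ be a Cartan subalgebra of $\fg_\0$, which is its own centralizer in $\fg$, and let $\Phi$ be the set of roots of $\fg$.

A typical block has a single simple module, and it is projective \cite{Kac}. For such a block our theorems are trivial. Every other block can be regarded as a block of representations of a supergroup $\bG$ with Lie superalgebra $\fg$ and with $\bG_\0$ connected reductive. If $\fg_\0$ is semisimple, take $\bG_\0$ simply connected. For $\gl(m|n)$, an atypical block has integral weights after tensoring with a one dimensional module. For $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(2|2n)$, atypicality forces the weights to be rational combinations of roots. We fix such a $\bG$ for the block $\B$.

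Let $X\subset\ft^*$ be the character lattice of the maximal torus. Choose positive even roots, and let $X^+$ be the dominant weights for $\bG_\0$. Write $V(\lambda)$ for the simple $\bG_\0$-module of highest weight $\lambda\in X^+$. Fix an injective additive map $\eta:X\to\mathbb R$ which is positive on the positive even roots. It determines a Borel subalgebra of $\fg$, and the highest weight of a simple module is its weight with largest $\eta$. The simple module $L(\lambda)$ is determined by this weight and has only scalar endomorphisms.

If $\fg\neq D(2,1;\alpha)$, scale the form so that it is rational on $X$. For $D(2,1;\alpha)$, scale it so that each of its countably many nonzero values on $X\times X$ has nonzero real part. \emph{From now on $(\mu,\nu)$ denotes the real part of the form.} This does not change which pairs of elements of $X$ are orthogonal.

\subsection{Complexity}
The rate of growth of a sequence $(a_d)$ is the least integer $c\ge0$ with $a_d=O(d^{c-1})$. The \emph{complexity} $c_\F(M)$ is the rate of growth of $\dim P_d$. The \emph{$z$-complexity} $z_\F(M)$ is that of $b_d=\dim\E^d(M)$; see \cite[\S9]{BKN3}.

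Let $P(\lambda)$ be the projective cover of $L(\lambda)$. It is a summand of $U(\fg)\otimes_{U(\fg_\0)}V(\lambda)$. Therefore, as in \cite[\S5.1]{BKN3},
\begin{equation}\label{E:bounds}
\dim V(\lambda)\le\dim P(\lambda)\le2^{\dim\fg_\1}\dim V(\lambda).
\end{equation}

The module $P(\lambda)$ has the same character as the injective hull of $L(\lambda)$. Indeed, the multiplicities of a simple $\bG_\0$-module $V$ in these two modules are the multiplicities of $L(\lambda)$ in the modules coinduced and induced from $V$. The latter have equal characters because $\fg_\1\cong\fg_\1^*$.

\subsection{Weights in a Block}
An \emph{isotropic lattice} is the intersection of $X$ with the span of a set of mutually orthogonal isotropic roots.

\begin{lemma}\label{L:block}
The highest weights of the simple modules in $\B$ lie in a finite union of cosets of isotropic lattices.
\end{lemma}

\begin{proof}
Suppose $\fg\ne\mathfrak{psl}(n|n)$. We use the description of central characters in \cite[Ch.~13]{Mu}; see also \cite[\S3]{GS}. Let $\gamma_1,\dots,\gamma_k$ be a maximal linearly independent set of mutually orthogonal isotropic roots orthogonal to $\lambda+\rho$. If $L(\mu)$ has the same central character as $L(\lambda)$, then
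\[
\mu+\rho\in W\Big(\lambda+\rho+\sum_i\C\gamma_i\Big),
\]
where $W$ is the Weyl group. The lemma follows.

A simple $\mathfrak{psl}(n|n)$-module $S$ is the restriction of a simple $\gl(n|n)$-module $\tilde S$, obtained by extending its highest weight. The relative cochain complex computing $\Ext^\bullet(S,S')$ is the direct sum, over $c\in\C$, of those computing $\Ext^\bullet(\tilde S,\tilde S'\otimes\C_{c\cdot\mathrm{str}})$. Hence all simple modules in $\B$ lift to a single block for $\gl(n|n)$. Now restrict the weights of that block.
\end{proof}

\subsection{Induction}\label{SS:ind}
We write $\ind$ for the right adjoint of restriction. For a supergroup $\mathbf H$ with Lie superalgebra $\mathfrak h$, the functor $\ind_{\mathbf H_\0}^{\mathbf H}$ is exact, and $\ind_{\mathbf H_\0}^{\mathbf H}V$ has the character of $\Lambda^\bullet(\mathfrak h_\1^*)\otimes V$. If $\mathbf H_\0$ is reductive, this module is injective.

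Let $\bP=\bL\ltimes\mathbf U$ be a parabolic subgroup of $\bG$ containing the maximal torus, with Lie superalgebra $\fp=\fl\oplus\fu$. Let $N$ be a finite dimensional $\bP$-module. We use four standard facts; see \cite[\S3]{GS}, \cite{Co} and \cite[\S3]{GaN}.
\begin{itemize}
\item[(I1)] The derived functor $R\ind_\bP^\bG$ is right adjoint to restriction, and derived induction is transitive.
\item[(I2)] The $\bG_\0$-modules $R^\bullet\ind_\bP^\bG N$ are the abutment of a spectral sequence which starts from $R^\bullet\ind_{\bP_\0}^{\bG_\0}\big(\Lambda^\bullet(\fg_\1/\fp_\1)^*\otimes N\big)$. Here $(\fg_\1/\fp_\1)^*\cong\fu_\1$ as $\bL_\0$-modules.
\item[(I3)] Modulo $\fu U(\fg)$, the Casimir element $\Omega$ of $\fg$ equals $\Omega_\fl+h_\fu$, where $\Omega_\fl$ is the Casimir element of $\fl$ and $h_\fu\in\ft$ is central in $\fl$. If $N$ is a simple $\bL$-module, then $\Omega$ acts on $R^i\ind_\bP^\bG N$ by the scalar by which $\Omega_\fl+h_\fu$ acts on $N$.
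\item[(I4)] $\Ext_\bP^\bullet(M,N)$ is the relative cohomology $H^\bullet(\fp,\fl_\0;M^*\otimes N)$, compatibly with cup products.
\end{itemize}
Here (I2) comes from filtering the sheaf of sections on $\bG/\bP$ by powers of the odd ideal. In (I3), $\Omega$ already acts by that scalar on local sections.

\subsection{Linear Sets}\label{SS:linear}
Let $\N=\{0,1,2,\dots\}$. A \emph{simple linear set} in a lattice is a set $\lambda+\N\chi_1+\dots+\N\chi_r$ with $\chi_1,\dots,\chi_r$ linearly independent. We use the following theorem \cite{ES,GiS}: every finite Boolean combination of cosets of subgroups and of rational half-spaces is a finite disjoint union of simple linear sets.

\section{Induction Far from the Walls}\label{S:induction}

\subsection{Admissible Cones}\label{SS:cones}
Let $\Gamma=\N\chi_1+\dots+\N\chi_r$ with $\chi_1,\dots,\chi_r\in X^+$ linearly independent. Call $\Gamma$ \emph{admissible} if
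\begin{itemize}
\item[(C1)] $\Gamma$ lies in an isotropic lattice, and
\item[(C2)] for each $\beta\in\Phi$, the numbers $(\chi_i,\beta)$ are all $\ge0$ or all $\le0$.
\end{itemize}
Fix such a cone. It defines a parabolic subgroup $\bP=\bL\ltimes\mathbf U$ by
\[
\Phi(\fl)=\{\beta:(\chi_1+\dots+\chi_r,\beta)=0\},\qquad
\Phi(\fu)=\{\beta:(\chi_1+\dots+\chi_r,\beta)>0\}.
\]
By (C2), each $\chi\in\Gamma$ is orthogonal to $\Phi(\fl)$. The element $h_\chi\in\ft$ dual to $\chi$ is therefore central in $\fl$. Pairing with $h_\chi$ kills $[\fl,\fl]$, so $\chi$ extends to a character $\C_\chi$ of $\bL$.

Choose a cocharacter $\xi$ of the maximal torus which vanishes on $\Phi(\fl)$ and is positive on $\Phi(\fu)$. One exists because these rational conditions have a real solution. The $\xi$-grading shows that $\mathbf U$ acts trivially on simple $\bP$-modules. The isotropic roots in (C1) are orthogonal to $\Gamma$, so they belong to $\Phi(\fl)$. Consequently
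\begin{equation}\label{E:isotropy}
\langle\chi,\xi\rangle=0\qquad\text{for all }\chi\in\Gamma.
\end{equation}

For $\chi=\sum n_i\chi_i$ put
\[
D(\chi)=\min_{\beta\in\Phi(\fu)}(\chi,\beta).
\]
This tends to infinity with $\min_i n_i$. A statement holds \emph{for deep $\chi$} if it holds whenever $\min_in_i$ exceeds a bound depending on the finitely many modules fixed in advance. If $\fu=0$ the results of this section are trivial, so we assume $\fu\ne0$ when proving them.

The \emph{height} of a weight $\nu$ is $(\chi,\nu)$. It is constant on cosets of $\Z\Phi(\fl)$. Hence a simple module $N$ for $\bL$ or $\bL_\0$ has a well defined height $h(N)$, which depends on $\chi$.

\subsection{The Functors $I_\chi$}
On each simple factor of $\bG_\0$, the numbers $(\alpha,\alpha)$ for the roots $\alpha$ have a constant sign. Since $\Gamma$ is dominant, $\bP_\0$ meets that factor in a standard parabolic subgroup or in the opposite of one. Let $\ell$ be the number of positive even roots in $\Phi(\fu)$, and let $\delta$ be their sum. Then $\delta$ is a character of $\bL_\0$.

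Write $V_\bL(\mu)$ for the simple $\bL_\0$-module of highest weight $\mu$. Apply the Borel--Weil theorem or its Serre dual on each factor. For fixed $\mu$ and deep $\chi$ we get
\begin{equation}\label{E:BW}
R^i\ind_{\bP_\0}^{\bG_\0}\big(V_\bL(\mu)\otimes\C_\chi\big)=
\begin{cases}V(\mu+\chi-\delta),&i=\ell,\\0,&i\ne\ell.\end{cases}
\end{equation}
For a $\bP$-module $N$ and a $\bP_\0$-module $Z$, put
\[
I_\chi(N)=R^\ell\ind_\bP^\bG(N\otimes\C_\chi),\qquad
I^0_\chi(Z)=R^\ell\ind_{\bP_\0}^{\bG_\0}(Z\otimes\C_\chi).
\]

\begin{lemma}\label{L:functor}
Fix a finite set of simple $\bL$-modules. Let $\mathcal C$ be the category of finite dimensional $\bP$-modules with composition factors in this set. The following hold for deep $\chi$.
\begin{itemize}
\item[(a)] For $N\in\mathcal C$ we have $R^i\ind_\bP^\bG(N\otimes\C_\chi)=0$ when $i\neq\ell$, and
\[
I_\chi(N)\cong\bigoplus_\mu V(\mu+\chi-\delta)^{\oplus[\Lambda^\bullet(\fu_\1)\otimes N\,:\,V_\bL(\mu)]}
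\]
as a $\bG_\0$-module. The functor $I_\chi$ is exact and faithful on $\mathcal C$.
\item[(b)] For a fixed finite dimensional $\bP_\0$-module $Z$,
\[
I_\chi\big(\ind_{\bP_\0}^\bP Z\big)\cong\ind_{\bG_\0}^\bG I^0_\chi(Z).
\]
\item[(c)] If $N$ is simple, then $\Omega$ acts on $I_\chi(N)$ by a scalar with real part
\[
2h(N)+a(\chi)+b(N),
\]
where $a(\chi)$ does not depend on $N$ and $b(N)$ does not depend on $\chi$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{E:BW}, the spectral sequence (I2) is concentrated in total degree $\ell$. This gives the first two assertions of (a), and exactness. An exact functor which kills no nonzero object is faithful. Part (b) follows from the tensor identity and transitivity, since $\ind_{\bP_\0}^\bP$ and $\ind_{\bG_\0}^\bG$ are exact.

For (c), the element $\Omega_\fl+h_\fu$ acts on $N\otimes\C_\chi$ as
\[
(\Omega_\fl+h_\fu)|_N+2h_\chi|_N+\chi(h_\chi+h_\fu).
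\]
The scalar $h_\chi|_N$ has real part $h(N)$. Now apply (I3).
\end{proof}

In the proofs below only finitely many simple $\bL$-modules occur, and they do not depend on $\chi$. We always take $\chi$ deep enough for Lemma~\ref{L:functor} to apply to all of them, and for $D(\chi)>2|b(N)|$ to hold for each of them.

\subsection{Injective Modules}
For a simple $\bL_\0$-module $V=V_\bL(\mu)$, let $J(V)=\ind_{\bL_\0}^\bL V$. This is an injective $\bL$-module, which we inflate to $\bP$. Set
\[
\tau=2h(V)+a(\chi)-D(\chi).
\]

\begin{prop}\label{P:injective}
The following hold for deep $\chi$.
\begin{itemize}
\item[(a)] $I_\chi(J(V))$ is an injective $\bG$-module.
\item[(b)] Let $Y$ be a finite dimensional $\bG$-module on which all eigenvalues of $\Omega$ have real part greater than $\tau$. Then
\[
\Hom_\bG\big(Y,I_\chi(J(V))\big)\cong\Hom_{\bG_\0}\big(Y,V(\mu+\chi-\delta)\big).
\]
\item[(c)] Let $N$ be a fixed finite dimensional $\bL$-module with weights in $\mu+\Z\Phi(\fl)$. Then $I_\chi$ induces a bijection
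\[
\Hom_\bL(N,J(V))\longrightarrow\Hom_\bG\big(I_\chi(N),I_\chi(J(V))\big).
\]
\end{itemize}
\end{prop}

\begin{proof}
The evaluation map $J(V)\to V$ gives an exact sequence of $\bP$-modules
\[
0\to J(V)\to\ind_{\bP_\0}^\bP V\to K\to0.
\]
The character of $K$ is that of $\Lambda^{>0}(\fu_\1^*)\otimes J(V)$. Thus the composition factors of $J(V)$ have height $h(V)$, while those of $K$ have height at most $h(V)-D(\chi)$. By Lemma~\ref{L:functor}(a),(b) we obtain an exact sequence
\[
0\to I_\chi(J(V))\to\ind_{\bG_\0}^\bG V(\mu+\chi-\delta)\to I_\chi(K)\to0.
\]
By Lemma~\ref{L:functor}(c), the eigenvalues of $\Omega$ have real part greater than $\tau$ on the left term and less than $\tau$ on the right term. The sequence therefore splits. Its middle term is injective, which proves (a). In (b) we have $\Hom_\bG(Y,I_\chi(K))=0$, so the claim is Frobenius reciprocity.

For (c), all weights of $N$ have height $h(V)$, so (b) applies to $Y=I_\chi(N)$. The weights of $\Lambda^{>0}(\fu_\1)\otimes N$ have height greater than $h(V)$. Hence the target of the map has dimension
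\[
[\Lambda^\bullet(\fu_\1)\otimes N:V]=[N:V]=\dim\Hom_\bL(N,J(V)).
\]
The map is injective because $I_\chi$ is faithful, so it is bijective.
\end{proof}

\subsection{Simple Modules}

\begin{theorem}\label{T:simple}
Let $N$ be a simple $\bL$-module with injective hull $J_N$. For deep $\chi$:
\begin{itemize}
\item[(a)] $I_\chi(N)$ is simple, with highest weight $\lambda_N+\chi$, where $\lambda_N$ does not depend on $\chi$;
\item[(b)] $I_\chi(J_N)$ is the injective hull of $I_\chi(N)$;
\item[(c)] $\dim P(\lambda_N+\chi)$ is a polynomial function of $\chi$.
\end{itemize}
\end{theorem}

\begin{proof}
We first prove the following claim.
\begin{itemize}
\item[($*$)] Every composition factor $S$ of $I_\chi(N)$ contains $V(\mu+\chi-\delta)$ for some $\bL_\0$-constituent $V_\bL(\mu)$ of $N$ itself.
\end{itemize}
By Lemma~\ref{L:functor}(a), $S$ contains $V(\mu'+\chi-\delta)$ for some constituent $V_\bL(\mu')$ of $\Lambda^\bullet(\fu_\1)\otimes N$. So $S$ embeds in
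\[
\ind_{\bG_\0}^\bG V(\mu'+\chi-\delta)\cong I_\chi\big(\ind_{\bP_\0}^\bP V_\bL(\mu')\big).
\]
By exactness, $S$ embeds in $I_\chi(N')$ for a composition factor $N'$ of $\ind_{\bP_\0}^\bP V_\bL(\mu')$. The possible $N'$ form a finite set independent of $\chi$. Comparing the action of $\Omega$ on $I_\chi(N)$ and $I_\chi(N')$ gives
\begin{equation}\label{E:close}
|h(N')-h(N)|=\tfrac12|b(N)-b(N')|<D(\chi).
\end{equation}

The inclusion $N'\hookrightarrow\ind_{\bP_\0}^\bP N'$ gives an inclusion $I_\chi(N')\hookrightarrow\ind_{\bG_\0}^\bG I^0_\chi(N')$. Therefore $\Hom_{\bG_\0}(S,I^0_\chi(N'))\ne0$. So $S$ contains $V(\mu+\chi-\delta)$ for some constituent $V_\bL(\mu)$ of $N'$. Since $S$ is a subquotient of $I_\chi(N)$, the module $V_\bL(\mu)$ also occurs in $\Lambda^j(\fu_\1)\otimes N$ for some $j$. Taking heights,
\[
h(N')\ge h(N)+jD(\chi).
\]
Now \eqref{E:close} forces $j=0$, which proves ($*$).

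Let $S_0$ be a proper submodule of $I_\chi(N)$, and put $Y=I_\chi(N)/S_0$. By ($*$), $Y$ contains $V(\mu+\chi-\delta)$ for some constituent $V=V_\bL(\mu)$ of $N$. By Proposition~\ref{P:injective}(b), there is a nonzero homogeneous map $Y\to I_\chi(J(V))$. By Proposition~\ref{P:injective}(c), its composite with $I_\chi(N)\to Y$ is $I_\chi(f)$ for a nonzero homogeneous map $f:N\to J(V)$. As $N$ is simple, $f$ is injective. Hence $I_\chi(f)$ is injective, and $S_0=0$. Thus $I_\chi(N)$ is simple.

By Lemma~\ref{L:functor}(a), its highest weight is $\mu_{\max}+\chi-\delta$, where $\mu_{\max}$ is the weight of $\Lambda^\bullet(\fu_\1)\otimes N$ with largest $\eta$. This proves (a).

For (b), choose a constituent $V$ of $N$. Then $J_N$ is a summand of $J(V)$, so $I_\chi(J_N)$ is injective by Proposition~\ref{P:injective}(a). Apply Proposition~\ref{P:injective}(c) to $J_N$ and pass to this summand. We find that $I_\chi(J_N)$ and $J_N$ have the same endomorphism algebra. So $I_\chi(J_N)$ is indecomposable, and it contains $I_\chi(N)$.

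Finally, $P(\lambda_N+\chi)$ has the same dimension as the injective hull. Therefore
\[
\dim P(\lambda_N+\chi)=\sum_\mu[\Lambda^\bullet(\fu_\1)\otimes J_N:V_\bL(\mu)]\,\dim V(\mu+\chi-\delta).
\]
This is a polynomial in $\chi$ by Weyl's dimension formula.
\end{proof}

\section{Families of Simple Modules}\label{S:families}

\subsection{}
Let $\Gamma$ be an admissible cone, with $\bP$, $\bL$ and $\ell$ as above, and let $\lambda\in X^+$. We call $\{L(\lambda+\chi):\chi\in\Gamma\}$ a \emph{family} if these simple modules are finite dimensional and
\begin{itemize}
\item[(F1)] there is a simple $\bL$-module $N$ such that, in the derived category,
\[
R\ind_\bP^\bG(N\otimes\C_\chi)\cong L(\lambda+\chi)[-\ell]\qquad\text{for all }\chi\in\Gamma;
\]
\item[(F2)] $\dim P(\lambda+\chi)$ is a polynomial function of $\chi\in\Gamma$.
\end{itemize}
A single simple module is a family, with $\Gamma=0$ and $\bP=\bG$.

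\begin{theorem}\label{T:families}
The simple modules of $\B$ are contained in a finite disjoint union of families.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:block}, their highest weights lie in $\bigcup_j(\nu_j+\Lambda_j)\cap X^+$ for finitely many isotropic lattices $\Lambda_j$. Remove from the $j$th set all the earlier ones. Then divide what remains according to the signs of $(\mu-\nu_j,\beta)$ for $\beta\in\Phi$.

These sign conditions are rational conditions on $\Lambda_j$. This is clear unless $\fg=D(2,1;\alpha)$, and in that case $\Lambda_j$ has rank at most one. By Section~\ref{SS:linear}, each part is a finite disjoint union of simple linear sets $\lambda+\Gamma$. The generators of $\Gamma$ lie in $\Lambda_j$. They are dominant because $\lambda+\Gamma\subset X^+$. They satisfy (C2) because the signs are constant on $\lambda+\Gamma$. So each $\Gamma$ is admissible.

It now suffices to prove the following for every $\lambda\in X^+$ and every admissible cone $\Gamma$: the finite dimensional simple modules with highest weight in $\lambda+\Gamma$ form a finite disjoint union of families. We use induction on the number $r$ of generators. The case $r=0$ is clear.

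Let $\mathcal N$ be the set of composition factors of $\ind_{\bP_\0}^\bP V_\bL(\lambda+\delta)$. Choose $n_0$ so that every element of $\chi_0+\Gamma$, where $\chi_0=n_0(\chi_1+\dots+\chi_r)$, is deep enough for Lemma~\ref{L:functor} and Theorem~\ref{T:simple} to apply to these modules.

Suppose that $L(\lambda+\chi)$ is finite dimensional for some $\chi\in\chi_0+\Gamma$. It contains $V(\lambda+\chi)$, so it embeds in
\[
\ind_{\bG_\0}^\bG V(\lambda+\chi)\cong I_\chi\big(\ind_{\bP_\0}^\bP V_\bL(\lambda+\delta)\big).
\]
The composition factors of this module are the $I_\chi(N)$ with $N\in\mathcal N$. Hence $\lambda_N=\lambda$ for one such $N$. By Theorem~\ref{T:simple}, $I_{\chi'}(N)\cong L(\lambda+\chi')$ for \emph{every} $\chi'\in\chi_0+\Gamma$. These modules form a family, with inducing module $N\otimes\C_{\chi_0}$. So the set $\lambda+\chi_0+\Gamma$ contributes either one family or nothing.

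The rest of $\lambda+\Gamma$ is the disjoint union, over $1\le i\le r$ and $0\le c<n_0$, of the sets
\[
\Big\{\lambda+\sum_j n_j\chi_j\ :\ n_1,\dots,n_{i-1}\ge n_0,\ n_i=c\Big\}.
\]
Each is a translate, by a dominant weight, of an admissible cone with $r-1$ generators. The induction hypothesis applies to these.
\end{proof}

\subsection{Example}
The simple modules in the principal block of $\gl(2|2)$ are the $L(a,b\,|-b,-a)$ with $a\ge b$, for the standard Borel subalgebra. Take $\Gamma$ generated by $\varepsilon_1-\varepsilon_4$ and by the weight of the Berezinian or its inverse. Then $\bL=GL(1|1)\times GL(1|1)$, $\ell=1$ and $\delta=\varepsilon_1-\varepsilon_2$. For $a-b$ large,
\[
R^1\ind_\bP^\bG\C_{(a,b\,|-b,-a)}\cong L(a,b+1\,|-b-1,-a),
\]
and this module has dimension $4(a-b)^2-2$. The remaining simple modules are the Berezinian twists of finitely many modules. They form families with $\bP=\bG$.

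\section{Finite Generation}\label{S:fg}

\subsection{A Single Family}
Fix a family $f=\{L(\lambda+\chi):\chi\in\Gamma\}$ with inducing module $N$. The monoid algebra $\C[\Gamma]=\bigoplus_{\chi\in\Gamma}\C_\chi$ is a polynomial algebra on which $\bL_\0$ acts. Define
\[
R_f=\big(S^{\mathrm{ev}}(\fl_\1^*)\otimes\C[\Gamma]\big)^{\bL_\0},\qquad
\E_f(M)=\bigoplus_{\chi\in\Gamma}\Ext_\bG^\bullet(M,L(\lambda+\chi)),
\]
where $S^{\mathrm{ev}}$ is the sum of the even symmetric powers. Both are graded by $\N\times\Gamma$, and we call the first component the degree.

By Hilbert's theorem on invariants of reductive groups, $R_f$ is finitely generated. Its degree zero part is $\C$, because $\C_\chi$ is nontrivial for $\chi\neq0$.

\begin{prop}\label{P:fg}
For every finite dimensional $\bG$-module $M$, the space $\E_f(M)$ is a finitely generated graded $R_f$-module, naturally in $M$. An element of $R_f$ of bidegree $(d,\chi')$ acts on $\Ext^\bullet_\bG(M,L(\lambda+\chi))$ by composition with a class in
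\[
\Ext^d_\bG\big(L(\lambda+\chi),L(\lambda+\chi+\chi')\big).
\]
\end{prop}

\begin{proof}
By (F1), (I1) and (I4),
\[
\Ext^j_\bG(M,L(\lambda+\chi))\cong\Ext_\bP^{j+\ell}(M,N\otimes\C_\chi)\cong H^{j+\ell}(\fp,\fl_\0;M^*\otimes N\otimes\C_\chi).
\]
Since $\fp/\fl_\0=\fl_\1\oplus\fu$, the sum over $\chi\in\Gamma$ of the relative cochain complexes is
\[
C^\bullet=\Big(S^\bullet(\fl_\1^*)\otimes\C[\Gamma]\otimes\Lambda^\bullet(\fu_\0^*)\otimes S^\bullet(\fu_\1^*)\otimes M^*\otimes N\Big)^{\bL_\0}.
\]
The cocharacter $\xi$ is central in $\bL_\0$. It acts trivially on $\fl_\1$, and by \eqref{E:isotropy} it acts trivially on $\C[\Gamma]$. Hence
\[
C^\bullet=\big(S^\bullet(\fl_\1^*)\otimes\C[\Gamma]\otimes Z_M\big)^{\bL_\0},
\]
where $Z_M$ is the subspace of $\xi$-weight zero in $\Lambda^\bullet(\fu_\0^*)\otimes S^\bullet(\fu_\1^*)\otimes M^*\otimes N$. All weights of $\xi$ on $\fu^*$ are strictly negative, so $Z_M$ is \emph{finite dimensional}. By Hilbert's theorem for modules, $C^\bullet$ is a finitely generated $R_f$-module.

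Let $\theta\in R_f$ have bidegree $(d,\chi')$. It is a relative $d$-cochain for $(\fl,\fl_\0)$ with values in $\C_{\chi'}$. It is a cocycle, because $[\fl_\1,\fl_\1]\subset\fl_\0$ and $\fl_\1$ acts by zero on $\C_{\chi'}$. Its pullback along $\fp\to\fl$ is a cocycle for $(\fp,\fl_\0)$. Multiplication by $\theta$ on $C^\bullet$ is the cup product with this even cocycle, so it commutes with the differential. As $R_f$ is Noetherian, the cohomology $\E_f(M)$ is finitely generated.

Cup product with $\theta$ is composition with the morphism
\[
\mathrm{id}\otimes\theta:\ N\otimes\C_\chi\longrightarrow N\otimes\C_{\chi+\chi'}[d]
\]
in the derived category of $\bP$-modules. Apply $R\ind_\bP^\bG$ and shift by $\ell$. By (F1) this gives a morphism $L(\lambda+\chi)\to L(\lambda+\chi+\chi')[d]$. The adjunction (I1) is natural, so $\theta$ acts on $\E_f(M)$ by composition with this morphism.
\end{proof}

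\subsection{Proof of Theorem~\ref{T:main}}
Choose disjoint families $f_1,\dots,f_s$ as in Theorem~\ref{T:families}, and put $R=R_{f_1}\times\dots\times R_{f_s}$. Simple modules outside $\B$ have no extensions with modules in $\B$. Therefore
\begin{equation}\label{E:sum}
\E(M)=\E_{f_1}(M)\oplus\dots\oplus\E_{f_s}(M)\qquad\text{for }M\in\B.
\end{equation}
Parts (a) and (b) now follow from Proposition~\ref{P:fg}.

An $E$-submodule $Y\subset\E(M)$ is the direct sum of the subspaces $1_SY$. By (b), $R\cdot1_SY\subset Y$. So $Y$ is an $R$-submodule. By (a), ascending chains of such submodules stabilize.

Taking $M=S$ shows that $E1_S=\E(S)$ is Noetherian. The duality $M\mapsto M^*$ identifies $E$ with the opposite of the Yoneda algebra of the dual block. This gives the statement about $1_SE$. \qed

\section{Poincar\'e Series and Complexity}\label{S:series}

\subsection{Proof of Theorem~\ref{T:rational}}
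We may assume that $M$ lies in a block $\B$. Fix one of the families $f$ in \eqref{E:sum}. For $\chi=\sum n_i\chi_i\in\Gamma$ write $z^\chi=z_1^{n_1}\cdots z_r^{n_r}$. Choose homogeneous generators of $R_f$, of bidegrees $(d_j,\chi^{(j)})$ with $d_j>0$. By Proposition~\ref{P:fg} and the multigraded Hilbert--Serre theorem,
\begin{equation}\label{E:multi}
H_f(t,z):=\sum_{d,\chi}\dim\Ext^d_\F(M,L(\lambda+\chi))\,t^dz^\chi=\frac{p(t,z)}{\prod_j\big(1-t^{d_j}z^{\chi^{(j)}}\big)}
\end{equation}
for a polynomial $p$. Since all $d_j$ are positive, each coefficient of $t^d$ is a polynomial in $z$. We may therefore differentiate in $z$ and set $z=(1,\dots,1)$.

The family contributes $H_f(t,1)$ to $\sum b_dt^d$. By (F2), $\dim P(\lambda+\chi)=q(n_1,\dots,n_r)$ for a polynomial $q$. So the contribution of the family to $\sum\dim P_d\,t^d$ is
\[
q\big(z_1\partial_{z_1},\dots,z_r\partial_{z_r}\big)H_f(t,z)\Big|_{z=1}.
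\]
Both expressions are rational functions whose denominators are products of factors $1-t^{d_j}$. Summing over the finitely many families proves rationality and eventual quasi-polynomiality.

For a nonnegative sequence which is eventually quasi-polynomial, the rate of growth is the order of the pole of its generating function at $t=1$. This gives the last assertion. \qed

\subsection{Varieties}
To measure complexity we must also account for the sizes of the projective modules. For a family $f$, let $A_\Gamma=\bigoplus_{\chi\in\Gamma}V(\chi)$ with the Cartan product. This commutative algebra is generated by $V(\chi_1),\dots,V(\chi_r)$. Put
\[
\widehat R_f=\bigoplus_{\chi\in\Gamma}(R_f)_\chi\otimes V(\chi),\qquad
\widehat\E_f(M)=\bigoplus_{\chi\in\Gamma}\Ext^\bullet_\F(M,L(\lambda+\chi))\otimes V(\chi).
\]
These are the invariants of an $r$-dimensional torus in $R_f\otimes A_\Gamma$ and $\E_f(M)\otimes A_\Gamma$. Hence $\widehat R_f$ is a finitely generated algebra with degree zero part $\C$, and $\widehat\E_f(M)$ is a finitely generated graded module over it.

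Let $\V(M)\subset\operatorname{MaxSpec}R$ be the support of $\E(M)$. Let $\widehat\V(M)\subset\operatorname{MaxSpec}\prod_i\widehat R_{f_i}$ be the support of $\bigoplus_i\widehat\E_{f_i}(M)$. These varieties depend on the chosen families. We give the empty variety dimension zero.

\begin{theorem}\label{T:variety}
For every $M\in\B$,
\[
z_\F(M)=\dim\V(M)\qquad\text{and}\qquad c_\F(M)=\dim\widehat\V(M).
\]
The module $M$ is projective if and only if either variety has dimension zero. For either theory, the variety of a direct sum is the union of the varieties of the summands. In a short exact sequence, the variety of each term lies in the union of the other two.
\end{theorem}

\begin{proof}
The rate of growth of a finitely generated graded module equals the dimension of its support. This gives the first formula. For dominant $\lambda$ and $\chi$ we have
\[
\dim V(\chi)\le\dim V(\lambda+\chi)\le\dim V(\lambda)\dim V(\chi).
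\]
By \eqref{E:bounds}, the ratio $\dim P(\lambda+\chi)/\dim V(\chi)$ is bounded above and below by positive constants on each family. So $\dim P_d$ has the same rate of growth as $\sum_i\dim\widehat\E^d_{f_i}(M)$. This gives the second formula.

Dimension zero means that the resolution is finite. In a self-injective category this means that $M$ is projective. The remaining assertions follow from additivity and the long exact sequence of $\Ext$, whose maps commute with the Yoneda action.
\end{proof}

\section{A BGG Correspondence for $\gl(m|n)$}\label{S:BGG}

\subsection{}
Let $\B$ be a block of atypicality $k\ge1$ for $\gl(m|n)$. By Brundan and Stroppel \cite[Theorem~1.1]{BS4}, $\B$ is equivalent, up to parity shifts, to the category of finite dimensional modules over a locally unital graded algebra $A$. This generalized Khovanov algebra is Koszul \cite[Corollary~5.13]{BS2}. Its diagram basis lies in degrees $0,\dots,2k$, and its indecomposable projective modules are finite dimensional. The algebra $E$ is its Koszul dual.

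Let $\gr A$ be the category of finite dimensional graded $A$-modules, and let $\underline{\gr}\,A$ be its stable category. By Theorem~\ref{T:main}, the finitely generated graded $E$-modules form a Noetherian abelian category $\gr E$. Let $\qgr E$ be its quotient by the finite dimensional modules.

The \emph{linear part} $\lin P_\bullet$ of a minimal resolution is obtained by filtering each term by powers of the radical and keeping only the part of the differential of degree one.

\begin{theorem}\label{T:BGG}
\leavevmode
\begin{itemize}
\item[(a)] Every object of $\gr E$ has a resolution of length at most $2k$ by finitely generated graded projective modules.
\item[(b)] Koszul duality induces triangulated equivalences
\[
D^b(\gr A)^{\mathrm{op}}\simeq D^b(\gr E),\qquad(\underline{\gr}\,A)^{\mathrm{op}}\simeq D^b(\qgr E).
\]
\item[(c)] For every $M\in\B$, graded or not, $H_d(\lin P_\bullet)=0$ for $d\gg0$.
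\end{itemize}
\end{theorem}

For exterior algebras, (b) is the Bernstein--Gelfand--Gelfand correspondence and (c) is a theorem of Eisenbud, Fl{\o}ystad and Schreyer \cite{EFS}. We follow the known deductions of such statements from a Noetherian Koszul dual \cite{MS,MZ,HI}. The new input is Theorem~\ref{T:main}.

\begin{proof}
The Koszul resolution of $E_0$ over $E$ has $j$th term generated by the dual of $A_j$. Hence $\Tor_j^E(E_0,-)=0$ for $j>2k$. A minimal graded projective resolution therefore has length at most $2k$. Its terms are finitely generated because $\gr E$ is Noetherian. This proves (a).

Koszul duality \cite[\S2.12]{BGS}, in the locally unital form of \cite[\S5]{MOS}, gives a fully faithful contravariant functor from $D^b(\gr A)$ to the derived category of graded $E$-modules. Up to shifts, it sends the simple modules to the projective modules $E1_S$, and the indecomposable projective modules to the simple $E$-modules. Its image is the triangulated category generated by the graded shifts of the $E1_S$. By (a), this is $D^b(\gr E)$.

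Under this equivalence, perfect complexes over $A$ correspond to complexes with finite dimensional cohomology. The Verdier quotients by these subcategories are $\underline{\gr}\,A$ by \cite{Ri}, and $D^b(\qgr E)$ by \cite{Mi}. This proves (b).

For (c), the $d$th term of $\lin P_\bullet$ is $A\otimes_{A_0}\E^d(M)^*$. Its differential is dual to the Yoneda action of $E_1$. Thus the dual of $\lin P_\bullet$ is the Koszul complex of $\E(M)$, and
\[
H_d(\lin P_\bullet)^*\cong\bigoplus_{j}\Tor_j^E(E_0,\E(M))_{d+j}.
\]
The module $\E(M)$ lies in $\gr E$ by Theorem~\ref{T:main}. By (a), $\Tor_\bullet^E(E_0,\E(M))$ is finite dimensional. So the right side vanishes for large $d$.
\end{proof}

\begin{thebibliography}{BKN4}

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996).

\bibitem[BK]{BK} B.~Boe and J.~Kujawa, \emph{Complexity and support varieties for type P Lie superalgebras}, arXiv:2001.11310.

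\bibitem[BKN1]{BKN1} B.~Boe, J.~Kujawa and D.~Nakano, \emph{Cohomology and support varieties for Lie superalgebras}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[BKN2]{BKN2} \bysame, \emph{Complexity and module varieties for classical Lie superalgebras}, Int. Math. Res. Not. (2011).

\bibitem[BKN3]{BKN3} \bysame, \emph{Complexity for modules over the classical Lie superalgebra $\gl(m|n)$}, Compos. Math. 148 (2012).

\bibitem[BKN4]{BKN4} \bysame, \emph{Tensor triangular geometry for classical Lie superalgebras}, Adv. Math. 314 (2017).

\bibitem[BS2]{BS2} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra II: Koszulity}, Transform. Groups 15 (2010).

\bibitem[BS4]{BS4} \bysame, \emph{Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. 14 (2012).

\bibitem[Co]{Co} K.~Coulembier, \emph{Bott--Borel--Weil theory, BGG reciprocity and twisting functors for Lie superalgebras}, arXiv:1404.1416.

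\bibitem[DK]{DK} C.~Drupieski and J.~Kujawa, \emph{A survey of support theories for Lie superalgebras and finite supergroup schemes}, arXiv:2208.01496.

\bibitem[ES]{ES} S.~Eilenberg and M.~Sch\"utzenberger, \emph{Rational sets in commutative monoids}, J. Algebra 13 (1969).

\bibitem[EFS]{EFS} D.~Eisenbud, G.~Fl{\o}ystad and F.-O.~Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem[ET1]{ET1} H.~El Turkey, \emph{Complexity of modules over classical Lie superalgebras}, arXiv:1410.7302.

\bibitem[ET2]{ET2} \bysame, \emph{Complexity of simple modules over the Lie superalgebra $\mathfrak{osp}(k|2)$}, arXiv:1602.01361.

\bibitem[FS]{FS} E.~Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).

\bibitem[GaN]{GaN} D.~Galban and D.~Nakano, \emph{On sheaf cohomology for supergroups arising from simple classical Lie superalgebras}, Transform. Groups 28 (2023).

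\bibitem[GiS]{GiS} S.~Ginsburg and E.~Spanier, \emph{Semigroups, Presburger formulas, and languages}, Pacific J. Math. 16 (1966).

\bibitem[GrN]{GrN} N.~Grantcharov and D.~Nakano, \emph{Cohomology and representation theory for Lie superalgebras}, arXiv:2610.25642.

\bibitem[GS]{GS} C.~Gruson and V.~Serganova, \emph{Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. Lond. Math. Soc. 101 (2010).

\bibitem[HI]{HI} J.~Herzog and S.~Iyengar, \emph{Koszul modules}, J. Pure Appl. Algebra 201 (2005).

\bibitem[Kac]{Kac} V.~Kac, \emph{Representations of classical Lie superalgebras}, in Lecture Notes in Math. 676, Springer, 1978.

\bibitem[MS]{MS} R.~Mart\'inez-Villa and M.~Saor\'in, \emph{Koszul equivalences and dualities}, Pacific J. Math. 214 (2004).

\bibitem[MZ]{MZ} R.~Mart\'inez-Villa and D.~Zacharia, \emph{Approximations with modules having linear resolutions}, J. Algebra 266 (2003).

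\bibitem[MOS]{MOS} V.~Mazorchuk, S.~Ovsienko and C.~Stroppel, \emph{Quadratic duals, Koszul dual functors, and applications}, Trans. Amer. Math. Soc. 361 (2009).

\bibitem[Mi]{Mi} J.~Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991).

\bibitem[Mu]{Mu} I.~Musson, \emph{Lie superalgebras and enveloping algebras}, Grad. Stud. Math. 131, Amer. Math. Soc., 2012.

\bibitem[Pe]{Pe} I.~Penkov, \emph{Borel--Weil--Bott theory for classical Lie supergroups}, J. Soviet Math. 51 (1990).

\bibitem[Ri]{Ri} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).

\end{thebibliography}

\end{document}
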